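\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Gc}{\mathcal G}
\newcommand{\T}{\mathrm T}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\one}{\mathbf 1}
\newcommand{\mx}{\mathfrak m}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}


\begin{document}

\title[Commutators of general operators]{Schatten class properties\\ of commutators of general operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the commutator of two arbitrary operators in $L_2(\R^d)$ is controlled by their first derivatives, that is, by their commutators with position and momentum. In particular, $\|[A,B]\|_p\leq c\,\|\nabla A\|_q\|\nabla B\|_r$ for $\frac1p=\frac1q+\frac1r$ with $1<q,r\leq\infty$ and $p<\infty$, which answers a question of Lafleche. More generally, in every Schatten--Lorentz ideal with $1<p<\infty$ the commutator is dominated by products of the derivatives and their maximal functions. We deduce the semiclassical asymptotics of the singular values under a first order Sobolev condition, and show that this condition is necessary. Finally, we prove the Kato--Seiler--Simon inequality for commutators at the critical exponent $\frac{2d}{d+2}$, which was left open by Frank.
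\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and motivations}

This paper is about trace ideal properties of the commutator
$$
[A,B]\qquad\text{in}\ L_2(\R^d)
$$
of two operators on which no structure is imposed. By Dirac's correspondence principle, $i[A,B]$ should behave like the Poisson bracket
$$
\{a,b\}=\nabla_\xi a\cdot\nabla_xb-\nabla_xa\cdot\nabla_\xi b
$$
of the symbols of $A$ and $B$. The bracket contains exactly one derivative of each symbol. One would therefore like to bound the commutator, and to find the asymptotics of its singular values, assuming control of one derivative of each operator and nothing more. The symbolic calculus does not achieve this, because its remainder estimates use up further derivatives.

Results of this optimal kind are known for special pairs. Let $M_f$ be multiplication by $f$ and let $D=-i\nabla$. After the work of Janson and Wolff \cite{JW}, it was shown by Connes, Sullivan and Teleman, with Semmes \cite{CST}, that for $d\geq2$ the commutator of $M_f$ with a Riesz transform lies in the weak Schatten class $\Lc_{d,\infty}$ exactly when $\nabla f\in L_d$; see also \cite{LMSZ,FSZ1}. Frank, Sukochev and Zanin \cite{FSZ2} treated $[(-\Delta)^{\frac\epsilon2},M_f]$, for which they proved a bound, asymptotics of the singular values and a converse. Very recently, Frank \cite{Fr} extended the bound to $[M_f,g(D)]$ with an arbitrary Sobolev function $g$. For other recent extensions, to general singular integrals, operator-valued symbols and quantum spaces, see \cite{Hy,MXZ,Zh,PWZ}.

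In all these works one of the two operators is a function of commuting variables. The commutator is then obtained by multiplying an integral kernel by a difference of values of that function, and this is where the proofs start. For two general operators there is no such representation. Our goal is to show that the bound, the asymptotics and the converse hold nevertheless.

\subsection{Main results}

By an \emph{operator} in $L_2(\R^d)$ we mean a continuous linear map from $\Sc(\R^d)$ to $\Sc'(\R^d)$. With $X_j=M_{x_j}$, the \emph{derivatives} of an operator $A$ are
$$
\partial_jA:=i[D_j,A],\qquad \partial_{d+j}A:=-i[X_j,A],\qquad 1\leq j\leq d.
$$
Their Weyl symbols are the partial derivatives of the Weyl symbol of $A$. We write $\|\cdot\|_q$ for the norm in the Schatten class $\Lc_q$, with $\|\cdot\|_\infty$ the operator norm, and put
$$
\|[D,A]\|_q:=\sum_{j=1}^d\|[D_j,A]\|_q,\qquad \|[X,A]\|_q:=\sum_{j=1}^d\|[X_j,A]\|_q
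$$
and $\|\nabla A\|_q:=\|[D,A]\|_q+\|[X,A]\|_q$. The remaining notation is explained in Sections~\ref{sec:prelim} and~\ref{sec:domain}. There we also show that $[A,B]$ is well defined in the following theorems, although $A$ and $B$ may be unbounded.

The first theorem is a H\"older inequality for commutators.

\begin{thm}\label{thm:holder}
Let $d\geq1$, $1\leq q,r\leq\infty$ and $\frac1p=\frac1q+\frac1r$. Let $A$ and $B$ be operators with $\|\nabla A\|_q<\infty$ and $\|\nabla B\|_r<\infty$.
\begin{enumerate}[{\rm (i)}]
\item If $q,r>1$ and $p<\infty$, then $[A,B]\in\Lc_p$ and
\begin{equation}\label{eq:holder}
\big\|[A,B]\big\|_p\leq c_{d,q,r}\Big(\|[D,A]\|_q\,\|[X,B]\|_r+\|[X,A]\|_q\,\|[D,B]\|_r\Big).
\end{equation}
\item If $\{q,r\}=\{1,\infty\}$, then $[A,B]\in\Lc_{1,\infty}$, and \eqref{eq:holder} holds with the quasi-norm $\|\cdot\|_{1,\infty}$ on the left side.
\item If $\{q,r\}=\{1,\infty\}$ or $q=r=\infty$, then there is no constant for which \eqref{eq:holder} holds for all such $A$ and $B$.
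\end{enumerate}
\end{thm}

This decides \eqref{eq:holder} for all $1\leq p,q,r\leq\infty$. Part (i) also covers exponents $\frac12<p<1$.

The second theorem says that H\"older's inequality plays no special role here: estimates for products turn into estimates for commutators. Let $\tau_z(A)$ be the translate of $A$ by a point $z\in\R^{2d}$ of phase space, let $\sigma_A$ be the Husimi symbol of $A$, and let $\T(u)$ be the anti-Wick operator with symbol $u$. We introduce the maximal function
\begin{equation}\label{eq:hA}
h_A(z):=\sup_{\rho\geq L}\ \rho^{-2d}\int_{|w-z|<\rho}|\nabla\sigma_A(w)|\,dw,
\end{equation}
where $L\geq1$ depends only on $d$ and is fixed in \eqref{eq:L}, and the family of operators
$$
\Gc(A):=\big\{\T(h_A)\big\}\cup\big\{e^{-|z|}\tau_z(\partial_jA):\ z\in\R^{2d},\ 1\leq j\leq2d\big\}.
$$
An operator is called \emph{admissible} if it and its formal adjoint map $\Sc(\R^d)$ into $L_2(\R^d)$.

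\begin{thm}\label{thm:dom}
Let $d\geq1$, $1<p<\infty$ and $1\leq s\leq\infty$. Let $A$ and $B$ be operators whose derivatives are admissible and for which $h_A$ and $h_B$ are finite. Then
\begin{equation}\label{eq:dom}
\big\|[A,B]\big\|_{p,s}\leq c_{d,p,s}\sup_{A'\in\Gc(A),\ B'\in\Gc(B)}\Big(\|A'B'\|_{p,s}+\|B'A'\|_{p,s}\Big).
\end{equation}
In particular, $[A,B]$ belongs to the Schatten--Lorentz ideal $\Lc_{p,s}$ if the right side is finite.
\end{thm}

The third theorem is the correspondence principle at minimal regularity. For $\hbar>0$ let $\Op_\hbar$ and $\T_\hbar$ be the semiclassical Weyl and anti-Wick quantizations, and let $\|A\|_{\Lc_p^\hbar}:=(2\pi\hbar)^{\frac dp}\|A\|_p$. We say that a family of operators $A_\hbar$ \emph{converges to $a$ in $\dot W^1_q$} if $a\in\dot W^1_q(\R^{2d})$ and
$$
\lim_{\hbar\to0}\big\|\hbar^{-\frac12}\partial_jA_\hbar-\T_\hbar(\partial_ja)\big\|_{\Lc_q^\hbar}=0,\qquad 1\leq j\leq2d.
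$$
For every $a\in\dot W^1_q(\R^{2d})$ this holds with $A_\hbar=\T_\hbar(a)$. If $q=2$, it also holds with $A_\hbar=\Op_\hbar(a)$.

\begin{thm}\label{thm:asymp}
Let $d\geq1$, $1<q,r<\infty$ and $\frac1p=\frac1q+\frac1r\leq1$.
\begin{enumerate}[{\rm (i)}]
\item If $A_\hbar$ converges to $a$ in $\dot W^1_q$ and $B_\hbar$ converges to $b$ in $\dot W^1_r$, then
\begin{equation}\label{eq:dirac}
\lim_{\hbar\to0}\Big\|\tfrac i\hbar[A_\hbar,B_\hbar]-\T_\hbar(\{a,b\})\Big\|_{\Lc_p^\hbar}=0.
\end{equation}
Moreover, as functions of $t$ in $L_p(0,\infty)$,
\begin{equation}\label{eq:sv}
\lim_{\hbar\to0}\ \hbar^{-1}\mu\Big((2\pi\hbar)^{-d}\,t,\,[A_\hbar,B_\hbar]\Big)=\mu\big(t,\{a,b\}\big).
\end{equation}
\item Let $A_\hbar=\Op_\hbar(a_\hbar)$, where $a_\hbar\to a$ in $\Sc'(\R^{2d})$. If there is a $K<\infty$ with
$$
\liminf_{\hbar\to0}\ \hbar^{-1}\big\|[A_\hbar,\T_\hbar(b)]\big\|_{\Lc_p^\hbar}\leq K\|\nabla b\|_r\qquad\text{for all}\ b\in C_c^\infty(\R^{2d}),
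$$
then $a\in\dot W^1_q(\R^{2d})$ and $\|\partial_ja\|_q\leq K$ for $1\leq j\leq2d$.
\end{enumerate}
\end{thm}

For instance, let $a$ and $b$ be any two symbols with square integrable gradients. By Theorems \ref{thm:holder} and \ref{thm:asymp}, the commutator of their Weyl quantizations is trace class, and
$$
\big\|[\Op_\hbar(a),\Op_\hbar(b)]\big\|_1\leq c_d\,\hbar^{1-d}\|\nabla a\|_2\|\nabla b\|_2,
$$
$$
\lim_{\hbar\to0}\hbar^{d-1}\big\|[\Op_\hbar(a),\Op_\hbar(b)]\big\|_1=(2\pi)^{-d}\int_{\R^{2d}}|\{a,b\}|\,dz.
$$

The last theorem returns to a function of position and a function of momentum.

\begin{thm}\label{thm:end}
Let $d\geq3$ and $p=\frac{2d}{d+2}$. If $f,g\in\dot W^1_p(\R^d)$, then $[M_f,g(D)]\in\Lc_p$ and
\begin{equation}\label{eq:kss}
\big\|[M_f,g(D)]\big\|_p\leq c_{d,p}\|\nabla f\|_p\|\nabla g\|_p.
\end{equation}
\end{thm}

\subsection{Comparison with known results}

We go through the earlier results in order of increasing generality.

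\subsubsection*{Case $A=M_f$ and $B=g(D)$}
For $\max\{1,\frac{2d}{d+2}\}<p<\infty$, Frank \cite[Theorem 1]{Fr} proved \eqref{eq:kss} and the Cwikel-type bound
\begin{equation}\label{eq:cw}
\big\|[M_f,g(D)]\big\|_{p,\infty}\leq c_{d,p}\|\nabla f\|_p\|\nabla g\|_{p,\infty}.
\end{equation}
The case $g(\xi)=|\xi|^{\epsilon}$, $p=\frac d{1-\epsilon}$, of \eqref{eq:cw} is the main estimate of \cite{FSZ2}. For $p>2$ both inequalities are special cases of Theorem~\ref{thm:dom}; see Remark~\ref{rem:cwikel}. We do not recover \eqref{eq:cw} for $p\leq2$ in this way.

Frank also showed that \eqref{eq:kss} fails for $p\leq1$, for $p<\frac{2d}{d+2}$ and for $p=\infty$. The remaining case $p=\frac{2d}{d+2}$, $d\geq3$, at which \eqref{eq:cw} is false, is stated as open in \cite[Remarks 2(f)]{Fr}. Theorem~\ref{thm:end} settles it. Thus \eqref{eq:kss} holds if and only if $1<p<\infty$ and $p\geq\frac{2d}{d+2}$.

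\subsubsection*{Case $A=M_f$ and $B$ arbitrary}
For $q=\infty$, inequality \eqref{eq:holder} reads
\begin{equation}\label{eq:ps}
\big\|[M_f,B]\big\|_p\leq c_{d,p}\|\nabla f\|_\infty\|[X,B]\|_p.
\end{equation}
This is an instance of the theorem of Potapov and Sukochev \cite{PS} on operator Lipschitz functions, in its version for commuting tuples \cite{KPSS,CSZ}. Its weak type endpoint is due to Caspers, Potapov, Sukochev and Zanin \cite{CPSZ,CSZ}. We use these results as input. Parts (i) and (ii) of Theorem~\ref{thm:holder} extend them from functions of the commuting tuple $X$ to functions of the noncommuting tuple $(X,D)$.

\subsubsection*{Case of two general operators}
The Sobolev norms $\|\nabla A\|_q$ were studied systematically by Lafleche \cite{La1}. In \cite[Subsection 3.2]{La2} he raised the question whether \eqref{eq:ps} extends to general operators and general exponents. The bound for general operators obtained there involves a Sobolev norm of higher order. Theorem~\ref{thm:holder} answers this question. For Toeplitz operators with $C^1$ symbols, first order bounds in operator norm appear in the work of Charles and Polterovich \cite{CP}. Part (iii) shows that such bounds do not extend to general operators; for $q=r=\infty$ it is a direct consequence of \cite[Theorem 5]{Fr}.

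We do not treat the exponents with $\min\{q,r\}=1$ and $\max\{q,r\}<\infty$, and we make no attempt to find the best constants.

\subsection{Outline of the paper}

In Section~\ref{sec:domain} we split an operator as $A=\T(a)+A_\sharp$, where $a$ is a smooth function on phase space and $A_\sharp$ is an average of translates of the derivatives of $A$. This is the operator version of the splitting into low and high frequencies, based on the quantum convolution of \cite{We,La1}. The commutator then consists of three kinds of terms, which are estimated in Section~\ref{sec:dom}.

The term $[A_\sharp,B_\sharp]$ needs no cancellation. The term $[\T(a),\T(b)]$ is handled by the classical formula for the semicommutator of Toeplitz operators. The mixed terms carry the difficulty. The point is that in the coherent state representation $\T(a)$ becomes a function of $2d$ \emph{commuting} variables, while $B_\sharp$ becomes an integral operator whose commutators with these variables are controlled by the first derivatives of $B$. This makes Schur multipliers available again. We need them with a maximal function weight. That idea is due to Frank \cite[Proposition 7]{Fr}; we give a different proof of the version that we use.

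Theorem~\ref{thm:holder} is proved in Section~\ref{sec:holder}. In Section~\ref{sec:asymp} we deduce the asymptotics by the approximation method of Birman and Solomyak. The converse uses mollification and oscillating test functions, as in \cite{FSZ2}. Section~\ref{sec:end} contains the proof of Theorem~\ref{thm:end}. It combines the Calder\'on--Zygmund decomposition of a Sobolev function with an orthogonality argument.

\section{Preliminaries}\label{sec:prelim}

Inner products are linear in the second argument. The letter $c$ stands for constants that depend only on the dimension and the exponents. We write $\one_E$ for the characteristic function of $E$ and for multiplication by it. The centered Hardy--Littlewood maximal function of $u$ is $\mx u$, and its decreasing rearrangement is $\mu(\cdot,u)$. The space $\dot W^1_q$ consists of the locally integrable functions with gradient in $L_q$. For $1<q<\infty$, the set $C_c^\infty$ is dense in it \cite[Theorem 11.43]{Le}.

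For a bounded map $G$ between Hilbert spaces let
$$
\mu(t,G):=\inf\{\|G-R\|_\infty:\ \operatorname{rank}R\leq t\},\qquad t\geq0.
$$
The ideal $\Lc_{p,s}$ consists of those $G$ for which $\mu(\cdot,G)$ lies in the Lorentz space $L_{p,s}(0,\infty)$, and $\Lc_p=\Lc_{p,p}$. An operator from $\Sc$ to $\Sc'$ belongs to an ideal if it has an extension that does. Besides H\"older's inequality and real interpolation we use the following standard facts; see \cite{BS,Si}.

\begin{fact}\label{fact}
\begin{enumerate}[{\rm (a)}]
\item The ideals $\Lc_p$, $1\leq p\leq\infty$, and $\Lc_{p,s}$, $1<p<\infty$, $1\leq s\leq\infty$, have equivalent norms that are lower semicontinuous under weak operator convergence and obey the triangle inequality for weak integrals.
\item If $\|F\psi\|\leq\|G\psi\|$ on a dense subspace, then $\mu(\cdot,F)\leq\mu(\cdot,G)$.
\item If $0<p\leq2$ and $\|G\psi\|^2\leq\sum_k\|G_k\psi\|^2$ for all $\psi$, then $\|G\|_p^p\leq\sum_k\|G_k\|_p^p$.
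\item If $1\leq p<\infty$, then $\|\mu(\cdot,F)-\mu(\cdot,G)\|_p\leq\|F-G\|_p$. The same is true for functions.
\end{enumerate}
\end{fact}

The next theorem collects the inequalities of Kato--Seiler--Simon and Birman--Solomyak \cite[Theorems 4.1 and 4.5]{Si}. Here $\|f\|_{\ell_p(L_2)}$ is the $\ell_p$ norm of the sequence of $L_2$ norms of $f$ on the cubes $k+[0,1)^d$, $k\in\mathbb Z^d$.

\begin{thm}\label{thm:prod}
If $2\leq p<\infty$, then $\|M_fg(D)\|_p\leq c\|f\|_p\|g\|_p$. If $1\leq p\leq2$, then $\|M_fg(D)\|_p\leq c\|f\|_{\ell_p(L_2)}\|g\|_{\ell_p(L_2)}$.
\end{thm}

The \emph{Schur multiplier} $S_m$ with bounded symbol $m$ on $\R^n\times\R^n$ multiplies the kernel of a Hilbert--Schmidt operator in $L_2(\R^n)$ by $m$. Suppose that $S_m$ is bounded on $\Lc_p$ for all $1<p<\infty$. Then it acts on all $\Lc_{p,s}$, $1<p<\infty$, and commutes with left and right multiplication by $\one_E$. Restricting to bounded sets $E$, one sees that if $G\in\Lc_{p,s}$ has a polynomially bounded kernel $k$, then $S_mG$ has the kernel $mk$.

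For a function $u$ on $\R^n$ we put
$$
u^{[j]}(z,w):=\frac{(u(z)-u(w))(z_j-w_j)}{|z-w|^2}\qquad\text{for}\ z\neq w,
$$
and $u^{[j]}(z,z):=0$, so that $u(z)-u(w)=\sum_ju^{[j]}(z,w)(z_j-w_j)$. The following result is proved in \cite{CSZ}; see also \cite{PS,KPSS,CPSZ}.

\begin{thm}\label{thm:lip}
Let $u:\R^n\to\mathbb C$ be Lipschitz. The Schur multiplier with symbol $u^{[j]}$ is bounded on $\Lc_p$ for $1<p<\infty$, and from $\Lc_1$ to $\Lc_{1,\infty}$, with norm at most $c\,\Lip(u)$.
\end{thm}

We also need a pointwise inequality of Haj\l asz type, refined by Hedberg's argument \cite{He}. A refinement of this kind is used in \cite{Fr} as well.

\begin{lem}\label{lem:hedberg}
Let $u\in C^1(\R^n)$ and let $h:\R^n\to(0,\infty)$ satisfy $\mx|\nabla u|\leq h$ everywhere. If $h(w)\leq h(z)$, then
$$
|u(z)-u(w)|\leq c\,|z-w|\,h(z)^{1-\frac1n}h(w)^{\frac1n}.
$$
\end{lem}

\begin{proof}
Let $U$ be the closed ball of radius $R=|z-w|$ about $w$. For $y\in U$, the value $u(y)$ differs from the mean of $u$ over $U$ by at most $c\int_U|\nabla u(v)||y-v|^{1-n}dv$; see \cite[Lemma 7.16]{GT}. Summing over dyadic annuli, we see that the region $|y-v|\leq\rho$ contributes at most $c\rho\,h(y)$. Hence the integral is at most $cRh(w)$ for $y=w$, and at most $c\rho\,h(z)+c\rho^{1-n}R^nh(w)$ for $y=z$ and any $\rho>0$. Choose $\rho=R\,(h(w)/h(z))^{1/n}$.
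\end{proof}

We finally recall some notions from phase space analysis; see \cite[Chapters 1 and~2]{Fo}. From now on $n=2d$, $z=(x,\xi)\in\R^n$ and $Z=(X_1,\ldots,X_d,D_1,\ldots,D_d)$. The unitaries $W(z)=e^{i(\xi\cdot X-x\cdot D)}$ satisfy $W(z)^*Z_jW(z)=Z_j+z_j$. We set
$$
\tau_z(A):=W(z)^*AW(z),\qquad\varphi(x):=\pi^{-\frac d4}e^{-\frac{|x|^2}2},\qquad\varphi_z:=W(z)\varphi.
$$
The coherent state transform $J\psi(z):=(2\pi)^{-\frac d2}\langle\varphi_z,\psi\rangle$ is an isometry from $L_2(\R^d)$ into $L_2(\R^n)$. It maps $\Sc$ to rapidly decreasing functions, and $J^*$ maps rapidly decreasing functions to $\Sc$. The kernel of the projection $\Pi:=JJ^*$ satisfies
$$
|\Pi(z,w)|=(2\pi)^{-d}e^{-\frac{|z-w|^2}4}.
$$
We identify a function on $\R^n$ with the operator of multiplication by it. The Husimi symbol and the anti-Wick operator are
$$
\sigma_A(z):=\langle\varphi_z,A\varphi_z\rangle,\qquad\T(u):=J^*uJ.
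$$
If $u$ is polynomially bounded, then $\T(u)$ maps $\Sc$ to itself.

Every operator is the Weyl quantization $\Op(u)$ of some $u\in\Sc'(\R^n)$. With the Gaussians $\gamma_t(z):=(\pi t)^{-d}e^{-|z|^2/t}$, which satisfy $\gamma_s*\gamma_t=\gamma_{s+t}$, one has
\begin{equation}\label{eq:weyl}
\begin{gathered}
\tau_z(\Op(u))=\Op(u(\cdot+z)),\qquad\partial_j\Op(u)=\Op(\partial_ju),\\
\sigma_{\Op(u)}=u*\gamma_1,\qquad\T(u)=\Op(u*\gamma_1).
\end{gathered}
\end{equation}
The last formula defines $\T(u)$ for all $u\in\Sc'(\R^n)$. For $1\leq q\leq\infty$ we have the Berezin--Lieb inequalities
\begin{equation}\label{eq:bl}
\|\sigma_A\|_q\leq(2\pi)^{\frac dq}\|A\|_q,\qquad\|\T(u)\|_q\leq(2\pi)^{-\frac dq}\|u\|_q.
\end{equation}
They are immediate for $q=1,\infty$ and follow by interpolation in general. Real interpolation gives their Lorentz space versions for $1<q<\infty$.

The semiclassical quantizations are $\Op_\hbar(u):=\Op(u(\sqrt\hbar\,\cdot))$, which is unitarily equivalent to $u^w(X,\hbar D)$, and $\T_\hbar(u):=\T(u(\sqrt\hbar\,\cdot))=\Op_\hbar(u*\gamma_\hbar)$. Thus
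\begin{equation}\label{eq:blh}
\|\T_\hbar(u)\|_{\Lc_q^\hbar}\leq\|u\|_q,\qquad\|\Op_\hbar(u)\|_{\Lc_2^\hbar}=\|u\|_2,\qquad\hbar^{-\frac12}\partial_j\T_\hbar(u)=\T_\hbar(\partial_ju).
\end{equation}

\section{Definition of the commutator $[A,B]$ and a splitting of $A$}\label{sec:domain}

An admissible operator is continuous from $\Sc$ to $L_2$, by the closed graph theorem. For admissible $A$ and $B$ we define the operator $AB$ by
$$
\langle\phi,AB\psi\rangle:=\langle A^*\phi,B\psi\rangle,\qquad\phi,\psi\in\Sc(\R^d),
$$
and we put $[A,B]:=AB-BA$. By the following lemma, this applies whenever the derivatives of $A$ and $B$ are admissible, in particular when they are bounded.

\begin{lem}\label{lem:split}
Let $A$ be an operator with admissible derivatives, and let
$$
a:=\sigma_A*\gamma_1,\qquad A_\sharp:=A-\T(a).
$$
Then $A$, $\T(a)$ and $A_\sharp$ are admissible. Each of the operators $A_\sharp$ and $[Z_j,A_\sharp]$, $1\leq j\leq n$, has the form
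\begin{equation}\label{eq:avg}
\sum_{k=1}^n\int_{\R^n}e^{-|z|}\tau_z(\partial_kA)\,d\nu_k(z)
\end{equation}
with complex measures $\nu_k$ of total variation at most $c$.
\end{lem}

\begin{proof}
By \eqref{eq:weyl}, $a$ is smooth and polynomially bounded, so $\T(a)$ is admissible. Also $\T(a)=\int\gamma_3(z)\tau_z(A)\,dz$. Hence
\begin{align*}
A_\sharp&=-\sum_{k=1}^n\int_{\R^n}\int_0^1\gamma_3(z)\,z_k\,\tau_{tz}(\partial_kA)\,dt\,dz,\\
\partial_jA_\sharp&=\partial_jA-\int_{\R^n}\gamma_3(z)\,\tau_z(\partial_jA)\,dz.
\end{align*}
Since $[Z_j,\cdot\,]$ is $\pm i$ times one of the derivatives, this proves \eqref{eq:avg}. For $\psi\in\Sc$, the function $z\mapsto\tau_z(\partial_kA)\psi$ is continuous with values in $L_2$ and grows at most polynomially. The same holds for the adjoints. Therefore \eqref{eq:avg}, applied to $\psi$, converges in $L_2$ and defines an admissible operator.
\end{proof}

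We call an operator of the form \eqref{eq:avg} an \emph{average} of the derivatives of $A$. By Fact~\ref{fact}(a), such an average $Y$ satisfies
\begin{equation}\label{eq:avg1}
\|Y\|_q\leq c\|\nabla A\|_q,\qquad1\leq q\leq\infty,
\end{equation}
and, for admissible $G$ and $p,s$ as in Theorem~\ref{thm:dom},
\begin{equation}\label{eq:avg2}
\|YG\|_{p,s}\leq c\sup_{A'\in\Gc(A)}\|A'G\|_{p,s},\qquad\|GY\|_{p,s}\leq c\sup_{A'\in\Gc(A)}\|GA'\|_{p,s}.
\end{equation}

Next, we fix $L\geq1$ so large that $\Lambda(z):=(1+|z|/L)^n$ satisfies
\begin{equation}\label{eq:L}
(2\pi)^{-d}\int_{\R^n}e^{-\frac{|z|^2}4}\,\big(\Lambda(z)-1\big)\,\Lambda(z)\,dz\leq\frac12.
\end{equation}
A function $h:\R^n\to(0,\infty)$ is called \emph{slowly varying} if $h(z)\leq\Lambda(z-w)h(w)$ for all $z,w$. It is then continuous and polynomially bounded, and $h^\theta$ is slowly varying for $|\theta|\leq1$.

\begin{lem}\label{lem:max}
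Let $A$ and $a$ be as in Lemma~\ref{lem:split}. Assume that $h_A$ is finite and that $A$ is not a multiple of the identity. Then $h_A$ is slowly varying and $\mx|\nabla a|\leq c\,h_A$. Moreover,
\begin{equation}\label{eq:max}
\|h_A\|_q\leq c\|\nabla A\|_q\quad\text{for}\ 1<q\leq\infty,\qquad\|h_A\|_{1,\infty}\leq c\|\nabla A\|_1.
\end{equation}
\end{lem}

\begin{proof}
The ball of radius $\rho$ about $z$ is contained in the ball of radius $\rho+|z-w|$ about $w$. This gives $h_A(z)\leq\Lambda(z-w)h_A(w)$. If $h_A$ had a zero, then $\sigma_A$ would be constant, and so would be the Weyl symbol of $A$. Thus $h_A$ is slowly varying.

Summing over annuli, we find $|\nabla a|\leq|\nabla\sigma_A|*\gamma_1\leq c\,h_A$. Hence the mean of $|\nabla a|$ over a ball about $z$ of radius $\rho\leq L$ is at most $c\,h_A(z)$. For $\rho\geq L$ this mean is at most $c\,(h_A*\gamma_1)(z)\leq c\,h_A(z)$.

Finally, $h_A\leq c\,\mx|\nabla\sigma_A|$ and $\partial_j\sigma_A=\sigma_{\partial_jA}$. So \eqref{eq:max} follows from \eqref{eq:bl} and the maximal theorem.
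\end{proof}

Note that $h_A$ is automatically finite if the derivatives of $A$ are bounded. Multiples of the identity commute with everything, and we exclude them from now on.

The last lemma of this section compares a weight on phase space with its anti-Wick operator. It is a simple form of the lifting property of Toeplitz operators \cite{GrT}. Besides $J$, we use the bounded maps
$$
J_j\psi(z):=-(2\pi)^{-\frac d2}\langle W(z)Z_j\varphi,\psi\rangle,\qquad1\leq j\leq n.
$$

\begin{lem}\label{lem:lift}
Let $h$ and $h'$ be slowly varying.
\begin{enumerate}[{\rm (a)}]
\item If $\psi\in L_2$ and the distribution $\T(h)\psi$ belongs to $L_2$, then
$$
\|hJ\psi\|_2\leq2\|\T(h)\psi\|_2,\qquad\|hJ_j\psi\|_2\leq c\|\T(h)\psi\|_2.
$$
\item If $\psi\in\Sc$, then $\|hh'J\psi\|_2\leq4\|\T(h)\T(h')\psi\|_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K_h:=h\Pi h^{-1}-\Pi$. The modulus of its kernel is at most $|\Pi(z,w)|(\Lambda(z-w)-1)$. By \eqref{eq:L} and Young's inequality, $\|vK_hv^{-1}\|_\infty\leq\frac12$ for every slowly varying $v$. Since $\Pi J=J$, we have for $\psi\in L_2$
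\begin{equation}\label{eq:lift}
J\T(h)\psi=\Pi hJ\psi=(1-K_h)\,hJ\psi.
\end{equation}
Taking $v=h^{-1}$, we see that $hJ\psi=\sum_{k\geq0}K_h^kJ\T(h)\psi$ with convergence in $L_2(h^{-2}dz)$. Taking $v=1$, we see that the series converges in $L_2$ to a function of norm at most $2\|\T(h)\psi\|_2$. This is the first bound in (a). The kernel of $J_jJ^*$ is bounded by $c|z-w|e^{-|z-w|^2/4}$, so $\|hJ_jJ^*h^{-1}\|_\infty\leq c$. As $J_j=J_jJ^*J$, the second bound follows.

For (b), we apply \eqref{eq:lift} to $h'$ and take $v=h$. This gives
$$
\|hh'J\psi\|_2\leq2\|h(1-K_{h'})h'J\psi\|_2=2\|hJ\T(h')\psi\|_2,
$$
and we conclude by (a).
\end{proof}

\section{Proof of Theorem \ref{thm:dom}}\label{sec:dom}

We start with the weighted version of Theorem~\ref{thm:lip}.

\begin{prop}\label{prop:schur}
Let $u$ and $h$ be as in Lemma~\ref{lem:hedberg}, with $h$ measurable. There are bounded functions $m_j^\pm$ on $\R^n\times\R^n$ such that
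$$
u(z)-u(w)=\sum_{j=1}^n\big(m_j^+(z,w)h(z)+m_j^-(z,w)h(w)\big)(z_j-w_j)
$$
and such that the Schur multipliers $S_j^\pm$ with symbols $m_j^\pm$ have norm at most $c$ on $\Lc_{p,s}$ for $1<p<\infty$, $1\leq s\leq\infty$.
\end{prop}

\begin{proof}
Let $E_k:=\{2^k\leq h<2^{k+1}\}$, $k\in\mathbb Z$. On $E_k\times E_l$ we put
\begin{align*}
m_j^+&:=h(z)^{-1}u^{[j]}(z,w),& m_j^-&:=0&&\text{if}\ k\geq l,\\
m_j^+&:=0,& m_j^-&:=h(w)^{-1}u^{[j]}(z,w)&&\text{if}\ k<l.
\end{align*}
The identity is clear, and the functions are bounded by Lemma~\ref{lem:hedberg}. We estimate $S_j^+$; the argument for $S_j^-$ is the same with $z$ and $w$ exchanged. By interpolation we may assume $s=p$.

Fix $k=l+\nu$ with $\nu\geq0$ and $E_l\neq\emptyset$. By Lemma~\ref{lem:hedberg},
\begin{equation}\label{eq:block}
|u(z)-u(w)|\leq c\,2^{k-\frac\nu n}|z-w|,\qquad z\in E_k,\ w\in E_l.
\end{equation}
The case $\nu=0$ shows that the restriction of $u$ to $E_l$ has an extension $v$ to $\R^n$ with $\Lip(v)\leq c2^l$. Let $\delta:=\operatorname{dist}(\cdot,E_l)$. For $z\in E_k$ and every $w\in E_l$, we have by \eqref{eq:block}
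$$
|u(z)-v(z)|\leq|u(z)-u(w)|+|v(w)-v(z)|\leq c\,2^{k-\frac\nu n}|z-w|.
$$
Hence $u-v=\omega\delta$ on $E_k$ with a measurable function $\omega$ satisfying $|\omega|\leq c2^{k-\frac\nu n}$. As $u-v$ and $\delta$ vanish on $E_l$,
$$
u^{[j]}(z,w)=v^{[j]}(z,w)+\omega(z)\,\delta^{[j]}(z,w)\qquad\text{on}\ E_k\times E_l.
$$
Theorem~\ref{thm:lip}, applied to $v$ and $\delta$, shows that the blocks $G_l:=\one_{E_{l+\nu}}G\one_{E_l}$ of a finite rank operator $G$ satisfy $\|S_j^+G_l\|_p\leq c2^{-\frac\nu n}\|G_l\|_p$.

For fixed $\nu$ these blocks occupy disjoint rows and disjoint columns. Their sum is an average of operators $UGV$ with unitary $U$ and $V$. Therefore
$$
\Big\|\sum_lS_j^+G_l\Big\|_p^p=\sum_l\|S_j^+G_l\|_p^p\leq c\,2^{-\frac{\nu p}n}\sum_l\|G_l\|_p^p\leq c\,2^{-\frac{\nu p}n}\|G\|_p^p.
$$
It remains to take $p$-th roots and to sum over $\nu\geq0$.
\end{proof}

For the rest of this section, $A$ and $B$ are as in Theorem~\ref{thm:dom}. We split them as $A=\T(a)+A_\sharp$ and $B=\T(b)+B_\sharp$ by Lemma~\ref{lem:split}, so that
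\begin{equation}\label{eq:four}
[A,B]=[A_\sharp,B_\sharp]+[\T(a),\T(b)]+[\T(a),B_\sharp]-[\T(b),A_\sharp].
\end{equation}
The next two lemmas give representations of the last three terms.

\begin{lem}\label{lem:low}
Let $h_Ah_B=vv'$, where $v'$ is a product of two slowly varying functions. Then there is an operator $K$ in $L_2(\R^n)$ with $\|K\|_\infty\leq c$ such that
$$
\langle\phi,[\T(a),\T(b)]\psi\rangle=\langle vJ\phi,Kv'J\psi\rangle,\qquad\phi,\psi\in\Sc.
$$
\end{lem}

\begin{proof}
On rapidly decreasing functions we have
$$
\T(a)\T(b)-\T(ab)=-J^*a(1-\Pi)bJ=J^*[a,\Pi][b,\Pi]J.
$$
Hence $[\T(a),\T(b)]=J^*RJ$ with $R:=[a,\Pi][b,\Pi]-[b,\Pi][a,\Pi]$. By Lemmas~\ref{lem:hedberg} and~\ref{lem:max}, the kernel of $[a,\Pi]$ is bounded by
$$
c\,h_A(z)\,(1+|z-w|)^{n+1}e^{-\frac{|z-w|^2}4},
$$
and similarly for $b$. Since $h_A$ and $h_B$ are slowly varying, it follows that
$$
|R(z,w)|\leq c\,h_A(z)h_B(z)\,e^{-\frac{|z-w|^2}{10}}.
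$$
Thus the kernel of $K:=v^{-1}R\,(v')^{-1}$ is bounded by $c\,\Lambda(z-w)^2e^{-|z-w|^2/10}$, and Young's inequality applies.
\end{proof}

For the mixed term we introduce
\begin{equation}\label{eq:Cj}
C_j:=J[Z_j,B_\sharp]J^*+J_jB_\sharp J^*-JB_\sharp J_j^*,\qquad1\leq j\leq n.
\end{equation}
By Lemma~\ref{lem:split}, this is a sum of three terms $J'Y(J'')^*$, where $J',J''\in\{J,J_j\}$ and $Y$ is an average of the derivatives of $B$. Each term has a continuous, polynomially bounded kernel.

\begin{lem}\label{lem:mixed}
For $\phi,\psi\in\Sc$ we have
\begin{equation}\label{eq:mixed0}
\langle\phi,[\T(a),B_\sharp]\psi\rangle=\sum_{j=1}^n\iint\overline{J\phi(z)}\,a^{[j]}(z,w)\,C_j(z,w)\,J\psi(w)\,dz\,dw.
\end{equation}
Let $h=h_A$ and $0\leq\theta\leq1$. Assume that $h^\theta C_j$ and $C_jh^\theta$ belong to $\Lc_{p,s}$ for some $1<p<\infty$ and all $j$. Then
\begin{equation}\label{eq:mixed}
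[\T(a),B_\sharp]=\sum_{j=1}^n\Big((h^{1-\theta}J)^*\,S_j^+(h^\theta C_j)\,J+J^*\,S_j^-(C_jh^\theta)\,h^{1-\theta}J\Big)
\end{equation}
as forms on $\Sc$, with Schur multipliers $S_j^\pm$ of norm at most $c$ on $\Lc_{p,s}$.
\end{lem}

\begin{proof}
Let $k(z,w):=(2\pi)^{-d}\langle\varphi_z,B_\sharp\varphi_w\rangle$. We expand $\phi$, $\psi$, $\T(\overline a)\phi$ and $\T(a)\psi$ in coherent states. The integrals converge in $\Sc$, and we obtain
$$
\langle\phi,[\T(a),B_\sharp]\psi\rangle=\iint\overline{J\phi(z)}\,\big(a(z)-a(w)\big)\,k(z,w)\,J\psi(w)\,dz\,dw.
$$
From $z_j\varphi_z=Z_j\varphi_z-W(z)Z_j\varphi$, used in both variables, we get
$$
(z_j-w_j)\,k(z,w)=C_j(z,w).
$$
This proves \eqref{eq:mixed0}. By Lemma~\ref{lem:max}, Proposition~\ref{prop:schur} applies to $h$ and a constant multiple of $a$. It gives
$$
\big(a(z)-a(w)\big)\,k(z,w)=\sum_{j=1}^n\big(m_j^+(z,w)h(z)+m_j^-(z,w)h(w)\big)\,C_j(z,w).
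$$
Writing $h=h^{1-\theta}h^\theta$, we arrive at \eqref{eq:mixed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
Let $\Sigma<\infty$ be the supremum in \eqref{eq:dom}. We show that each term in \eqref{eq:four} has norm at most $c\Sigma$ in $\Lc_{p,s}$. For the first term this follows by applying \eqref{eq:avg2} twice.

For the second term we use Lemma~\ref{lem:low} with $v=1$ and $v'=h_Ah_B$. Together with Lemma~\ref{lem:lift}(b) and Fact~\ref{fact}(b), it gives
$$
\big\|[\T(a),\T(b)]\big\|_{p,s}\leq c\|h_Ah_BJ\|_{p,s}\leq c\|\T(h_A)\T(h_B)\|_{p,s}\leq c\Sigma.
$$

For the third term, let $J'Y(J'')^*$ be one of the summands in \eqref{eq:Cj}. By \eqref{eq:avg2}, the operators $\T(h_A)Y$ and $\T(h_A)Y^*=(Y\T(h_A))^*$ have norm at most $c\Sigma$. We apply Lemma~\ref{lem:lift}(a) to the vectors $Y\psi$ and $Y^*\psi$, $\psi\in\Sc$, and obtain
$$
\|h_AJ'Y\|_{p,s}+\|h_AJ''Y^*\|_{p,s}\leq c\Sigma.
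$$
Consequently $\|h_AC_j\|_{p,s}+\|C_jh_A\|_{p,s}\leq c\Sigma$, and \eqref{eq:mixed} with $\theta=1$ gives the claim. The fourth term is the third one with $A$ and $B$ exchanged.
\end{proof}

\begin{rem}\label{rem:cwikel}
\rm Let $A=M_f$. Then $\sigma_A(x,\xi)=(f*\varphi^2)(x)$. So $h_A$ depends only on $x$ and is at most $c\,\mx(|\nabla f|*\varphi^2)$, and $\T(h_A)$ is multiplication by $h_A*\varphi^2$. Hence every element of $\Gc(M_f)$ has the form $M_F$ with $\|F\|_{q,s}\leq c\|\nabla f\|_{q,s}$ for $1<q<\infty$. The same is true for $g(D)$ in Fourier space. For $p>2$, Theorem~\ref{thm:dom} therefore turns the Kato--Seiler--Simon inequality into \eqref{eq:kss}, and Cwikel's inequality \cite[Theorem 4.2]{Si} into \eqref{eq:cw}.
\end{rem}

\section{Proof of Theorem \ref{thm:holder}}\label{sec:holder}

It is enough to prove parts (i) and (ii) with $c\|\nabla A\|_q\|\nabla B\|_r$ on the right side. Indeed, let $\alpha,\alpha',\beta,\beta'$ be the norms of $[D,A]$, $[X,A]$, $[D,B]$, $[X,B]$. Conjugation by a unitary dilation multiplies $\alpha,\beta$ by $\lambda$ and $\alpha',\beta'$ by $\lambda^{-1}$, and it preserves the singular values of $[A,B]$. Now
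$$
\inf_{\lambda>0}\big(\lambda\alpha+\lambda^{-1}\alpha'\big)\big(\lambda\beta+\lambda^{-1}\beta'\big)=\alpha\beta'+\alpha'\beta+2\sqrt{\alpha\beta\alpha'\beta'}\leq2(\alpha\beta'+\alpha'\beta).
$$
By homogeneity we may also assume that $\|\nabla A\|_q=\|\nabla B\|_r=1$.

\begin{proof}[Proof of Theorem \ref{thm:holder} (i)]
By \eqref{eq:bl} and \eqref{eq:max}, we have $\|\T(h_A)\|_q\leq c$ and $\|\T(h_B)\|_r\leq c$. Thus $\Gc(A)$ is bounded in $\Lc_q$ and $\Gc(B)$ is bounded in $\Lc_r$. If $p>1$, the assertion follows from Theorem~\ref{thm:dom} and H\"older's inequality.

Let $p\leq1$, so that $1<q,r<\infty$. We estimate the terms in \eqref{eq:four}. By \eqref{eq:avg1} and Lemma~\ref{lem:lift}(a),
$$
\|A_\sharp\|_q+\|h_AJ\|_q\leq c,\qquad\|B_\sharp\|_r+\|h_BJ\|_r+\|C_j\|_r\leq c.
$$
H\"older's inequality bounds the first term. It also bounds the second term, which equals $(h_AJ)^*K(h_BJ)$ by Lemma~\ref{lem:low}. For the third term we use \eqref{eq:mixed} with $\theta=0$. The Schur multipliers then act on $\Lc_r$, and
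$$
\big\|[\T(a),B_\sharp]\big\|_p\leq c\,\|h_AJ\|_q\sum_{j=1}^n\big(\|S_j^+C_j\|_r+\|S_j^-C_j\|_r\big)\leq c.
$$
The fourth term is treated in the same way, with the multipliers acting on $\Lc_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder} (ii)]
We may assume that $q=\infty$ and $r=1$. By \eqref{eq:avg1}, the first term in \eqref{eq:four} has trace norm at most $c$, and $\|C_j\|_1\leq c$. By Lemma~\ref{lem:max}, $h_A\leq c$ and $\Lip(a)\leq c$. So \eqref{eq:mixed0} and the weak type bound in Theorem~\ref{thm:lip} take care of the third term.

For the other two terms let $k:=h_B^{1/2}$. This function is slowly varying, and $\|k\|_{2,\infty}\leq c$ by \eqref{eq:max}. Lemma~\ref{lem:lift}(a) and the Lorentz version of \eqref{eq:bl} give
\begin{equation}\label{eq:half}
\|kJ\|_{2,\infty}+\|kJ_j\|_{2,\infty}\leq c.
\end{equation}
By Lemma~\ref{lem:low} with $v=h_Ak$ and $v'=k$, the second term equals $(kJ)^*h_AK(kJ)$. It therefore has quasi-norm at most $c$ in $\Lc_{1,\infty}$.

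Finally, let $C_j'$ be defined by \eqref{eq:Cj} with $A_\sharp$ in place of $B_\sharp$. The averages occurring in it have operator norm at most $c$, so $\|kC_j'\|_{2,\infty}+\|C_j'k\|_{2,\infty}\leq c$ by \eqref{eq:half}. We apply \eqref{eq:mixed} with $A$ and $B$ exchanged and $\theta=\frac12$. It writes the fourth term as a sum of $2n$ products of two operators from $\Lc_{2,\infty}$, and H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder} (iii)]
For $q=r=\infty$, inequality \eqref{eq:holder} would give
$$
\|[M_f,g(D)]\|_\infty\leq c\|\nabla f\|_\infty\|\nabla g\|_\infty\qquad\text{for all}\ f,g\in C_c^\infty(\R^d).
$$
This is false by \cite[Theorem 5]{Fr}.

For $q=\infty$ and $r=1$ we use the classical argument for the absolute value \cite{Da}. Let $A=M_{|x_1|}$ and $t>1$. Let $B=\sum_{k,l=1}^N\beta_{kl}\langle\psi_l,\cdot\,\rangle\phi_k$, where $\phi_k$ and $\psi_l$ are normalized smooth functions supported in small balls about $t^ke_1$ and $-t^le_1$, respectively. Since $[X,A]=0$, inequality \eqref{eq:holder} would give $\|[A,B]\|_1\leq c\|[X,B]\|_1$. Shrinking the balls, we would obtain
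$$
\big\|\big((t^k-t^l)\beta_{kl}\big)\big\|_1\leq c\,\big\|\big((t^k+t^l)\beta_{kl}\big)\big\|_1
$$
for all $N\times N$ matrices $\beta$. Letting $t\to\infty$, we would find that $\operatorname{sgn}(k-l)$ is a Schur multiplier of the trace class, uniformly in $N$. This contradicts the unboundedness of the triangular truncation on $\Lc_1$.
\end{proof}

\section{Proof of Theorem \ref{thm:asymp}}\label{sec:asymp}

We need only the following facts from the semiclassical calculus; see \cite[Chapter 4]{Zw} and \cite[Chapter 9]{DS}. For $u,v\in\Sc(\R^n)$, the product $\Op_\hbar(u)\Op_\hbar(v)$ has Weyl symbol $uv+\frac\hbar{2i}\{u,v\}+O(\hbar^2)$ in $\Sc$, uniformly for $u,v$ in bounded sets. For $1\leq p\leq\infty$ and $\hbar\leq1$, the norm $\|\Op_\hbar(u)\|_{\Lc_p^\hbar}$ is bounded by a fixed Schwartz seminorm of $u$. Finally, $(2\pi\hbar)^d\operatorname{Tr}\Op_\hbar(u)=\int u$. Since $u*\gamma_\hbar\to u$ in $\Sc$, it follows in particular that
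\begin{equation}\label{eq:smooth}
\tfrac i\hbar[\T_\hbar(u),\T_\hbar(v)]=\Op_\hbar(w_\hbar),\qquad w_\hbar\to\{u,v\}\quad\text{in}\ \Sc(\R^n).
\end{equation}

The next lemma is a standard theorem of Szeg\H o type.

\begin{lem}\label{lem:szego}
Let $1\leq p<\infty$ and $u\in L_p(\R^n)$. As $\hbar\to0$, the functions $\mu_\hbar(t):=\mu((2\pi\hbar)^{-d}t,\T_\hbar(u))$ converge to $\mu(t,u)$ in $L_p(0,\infty)$.
\end{lem}

\begin{proof}
By Fact~\ref{fact}(d) and \eqref{eq:blh}, we may assume that $u\in C_c^\infty$. Then $\mu_\hbar\leq\|u\|_\infty$, and for every integer $k\geq1$,
$$
\int_0^\infty\mu_\hbar^{2k}\,dt=(2\pi\hbar)^d\operatorname{Tr}\big(\T_\hbar(\overline u)\T_\hbar(u)\big)^k\to\int_{\R^n}|u|^{2k}\,dz.
$$
By the Weierstrass theorem, the distribution function of $\mu_\hbar$ converges to that of $|u|$ at every positive continuity point of the latter. Hence $\mu_\hbar\to\mu(\cdot,u)$ almost everywhere. Since also $\|\mu_\hbar\|_p\leq\|u\|_p$, the convergence holds in $L_p$.
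\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp} (i)]
As $\frac1p=\frac1q+\frac1r$, Theorem~\ref{thm:holder} can be written as
\begin{equation}\label{eq:holderh}
\hbar^{-1}\big\|[A,B]\big\|_{\Lc_p^\hbar}\leq c\,\big\|\hbar^{-\frac12}\nabla A\big\|_{\Lc_q^\hbar}\big\|\hbar^{-\frac12}\nabla B\big\|_{\Lc_r^\hbar}.
\end{equation}
Given $0<\eta<1$, choose $u,v\in C_c^\infty$ with $\|\nabla(a-u)\|_q<\eta$ and $\|\nabla(b-v)\|_r<\eta$. By the hypothesis and \eqref{eq:blh},
$$
\limsup_{\hbar\to0}\big\|\hbar^{-\frac12}\nabla\big(A_\hbar-\T_\hbar(u)\big)\big\|_{\Lc_q^\hbar}\leq c\eta,
$$
and likewise for $B_\hbar-\T_\hbar(v)$. We replace $A_\hbar,B_\hbar,a,b$ in \eqref{eq:dirac} by $\T_\hbar(u),\T_\hbar(v),u,v$. By \eqref{eq:holderh} and \eqref{eq:blh}, this changes the upper limit of the norm by at most $c\eta\,(1+\|\nabla a\|_q+\|\nabla b\|_r)$. After the replacement the norm tends to zero, by \eqref{eq:smooth}. Since $\eta$ is arbitrary, \eqref{eq:dirac} follows. Then \eqref{eq:sv} is a consequence of Fact~\ref{fact}(d) and Lemma~\ref{lem:szego}.
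\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp} (ii)]
Let $b,u\in C_c^\infty(\R^n)$. The operators $\T_\hbar(b)$ and $\T_\hbar(u)$ have Schwartz kernels and map $\Sc'$ to $\Sc$. So $[A_\hbar,\T_\hbar(b)]$ is defined by composition. Whenever it belongs to $\Lc_p$, we have
$$
(2\pi\hbar)^d\operatorname{Tr}\Big(\tfrac i\hbar[A_\hbar,\T_\hbar(b)]\,\T_\hbar(u)\Big)=(a_\hbar,w_\hbar),
$$
where $w_\hbar$ is the Weyl symbol of $\frac i\hbar[\T_\hbar(b),\T_\hbar(u)]$ and $(\cdot,\cdot)$ is the bilinear pairing of $\Sc'$ and $\Sc$. By \eqref{eq:smooth} and the uniform boundedness principle, the right side tends to $(a,\{b,u\})$. The hypothesis, H\"older's inequality and \eqref{eq:blh} now give
$$
|(a,\{b,u\})|\leq K\|\nabla b\|_r\|u\|_{p'},\qquad b,u\in C_c^\infty(\R^n).
$$

This family of inequalities is invariant under translations of $a$. It therefore also holds for $a*\Phi$, where $0\leq\Phi\in C_c^\infty$ and $\int\Phi=1$. Integrating by parts, we get $\|\{a*\Phi,b\}\|_p\leq K\|\nabla b\|_r$. We insert $b=\eta\,\chi\,e^{iz_k/\eta}$, where $\chi\in C_c^\infty$ and $z_k$ is the variable conjugate to $z_j$, and let $\eta\to0$. The result is
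$$
\|\chi\,\partial_j(a*\Phi)\|_p\leq K\|\chi\|_r.
$$
Taking the supremum over $\chi$, we obtain $\|\partial_j(a*\Phi)\|_q\leq K$. We now let $\Phi$ run through an approximate identity. Since $1<q<\infty$, weak compactness gives $\partial_ja\in L_q$ and $\|\partial_ja\|_q\leq K$.
\end{proof}

\section{Proof of Theorem \ref{thm:end}}\label{sec:end}

In this section $d\geq3$ and $p=\frac{2d}{d+2}\in(1,2)$. We first consider a single Lipschitz bump in place of $f$. What matters is the gain from restricting the commutator to a small part of the support of the bump.

\begin{lem}\label{lem:atom}
Let $g\in C_c^\infty(\R^d)$, let $u$ be a Lipschitz function supported in a cube $Q$, and let $E\subset Q$ be measurable. Then
$$
\big\|\one_E[M_u,g(D)]\big\|_p^p\leq c\,\Lip(u)^p\,|E|^{\frac12}|Q|^{\frac12}\,\|\nabla g\|_p^p.
$$
\end{lem}

\begin{proof}
The inequality is invariant under translations and dilations. So we may assume that $Q$ is the unit cube and $\Lip(u)=1$, whence $\|u\|_\infty\leq1$. Choose $\Phi\in\Sc(\R^d)$ with $\int\Phi=1$ whose Fourier transform is supported in the unit ball. Write $g=g_0+g_1$ with $g_0:=g*\Phi$.

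The kernel of $g_0(D)$ vanishes for $|x-y|>1$. Thus $\one_E[M_u,g_0(D)]=[M_u,G]$ with $G:=\one_Eg_0(D)\one_{3Q}$, and $[X_j,G]=i\one_E(\partial_jg_0)(D)\one_{3Q}$. By Theorem~\ref{thm:lip}, H\"older's inequality and Theorem~\ref{thm:prod} with exponent $2p$,
$$
\big\|[M_u,G]\big\|_p\leq c\sum_{j=1}^d\big\|\one_E|\partial_jg_0|^{\frac12}(D)\big\|_{2p}\,\big\||\partial_jg_0|^{\frac12}(D)\one_{3Q}\big\|_{2p}\leq c\,|E|^{\frac1{2p}}\|\nabla g\|_p.
$$

For $g_1$ we have $\|g_1\|_p+\|\nabla g_1\|_p\leq c\|\nabla g\|_p$. On a unit cube $W^1_p$ is embedded in $L_2$; this is where the value of $p$ enters. Hence $\|g_1\|_{\ell_p(L_2)}\leq c\|\nabla g\|_p$. By Theorem~\ref{thm:prod},
$$
\big\|\one_E[M_u,g_1(D)]\big\|_p\leq2\|u\|_\infty\big\|\one_Eg_1(D)\big\|_p\leq c\,|E|^{\frac12}\|\nabla g\|_p.
$$
Since $|E|\leq1$ and $p>1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
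By Sobolev's inequality, we may subtract constants from $f$ and $g$ so that $\|f\|_2\leq c\|\nabla f\|_p$ and $\|g\|_2\leq c\|\nabla g\|_p$. Then $M_f$ and $g(D)$ are admissible. By Theorem~\ref{thm:prod}, their commutator is a continuous bilinear map from $\dot W^1_p\times\dot W^1_p$ to $\Lc_2$. By density and Fact~\ref{fact}(a), we may assume that $f,g\in C_c^\infty$, $f\neq0$ and $\|\nabla g\|_p=1$.

\emph{Step 1. Decomposition of $f$.}
The function $h:=\mx|\nabla f|$ is bounded, positive and lower semicontinuous, and it tends to zero at infinity. The sets $O_l:=\{h>2^l\}$, $l\in\mathbb Z$, are open and bounded, and by the maximal theorem
\begin{equation}\label{eq:levels}
\sum_l2^{lp}|O_l|\leq c\|\nabla f\|_p^p.
\end{equation}
By Lemma~\ref{lem:hedberg}, the restriction of $f$ to $\R^d\setminus O_l$ has an extension $f_l$ with $\Lip(f_l)\leq c2^l$. For large $l$ we have $f_l=f$. For very negative $l$, the set $O_l$ contains the support of $f$, so $f_l$ vanishes outside $O_l$. Then $\|f_l\|_\infty\leq c2^l|O_l|^{1/d}$, which tends to zero as $l\to-\infty$ by \eqref{eq:levels}. Thus $f=\sum_l(f_{l+1}-f_l)$ uniformly, and $f_{l+1}-f_l$ vanishes outside $O_l$.

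Take a Whitney covering of $O_l$ by cubes $Q\subset O_l$ with overlap at most $N=N_d$, and a subordinate partition of unity $\chi_Q\geq0$; see \cite[Chapter VI]{St}. The side length $\ell(Q)$ is comparable to the distance from $Q$ to $\R^d\setminus O_l$, and $|\nabla\chi_Q|\leq c/\ell(Q)$. Since $|f_{l+1}-f_l|\leq c2^l\ell(Q)$ on $Q$, the function
$$
u_{l,Q}:=\chi_Q\,(f_{l+1}-f_l)
$$
is supported in $Q$ and satisfies $\Lip(u_{l,Q})\leq c2^l$. For each $l$, the sum over $Q$ converges pointwise and boundedly to $f_{l+1}-f_l$. By Fact~\ref{fact}(a), it therefore suffices to prove that
\begin{equation}\label{eq:goal}
\Big\|\sum_{l,Q}G_{l,Q}\Big\|_p\leq c\|\nabla f\|_p,\qquad G_{l,Q}:=[M_{u_{l,Q}},g(D)],
\end{equation}
uniformly over all finite sets of pairs $(l,Q)$.

\emph{Step 2. Orthogonality.}
For $\nu\geq0$ let $E^\nu_{l,Q}:=Q\cap(O_{l+\nu}\setminus O_{l+\nu+1})$. As $\nu$ varies, these sets form a finite partition of $Q$. Since $\one_{Q^c}G_{l,Q}\one_{Q^c}=0$, we have
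$$
\sum_{l,Q}G_{l,Q}=\sum_{\nu\geq0}(V_\nu+V_\nu'),
$$
where
$$
V_\nu:=\sum_{l,Q}\one_{E^\nu_{l,Q}}G_{l,Q},\qquad V_\nu':=\sum_{l,Q}\one_{Q^c}G_{l,Q}\one_{E^\nu_{l,Q}}.
$$
For fixed $\nu$, every point lies in at most $N$ of the sets $E^\nu_{l,Q}$, because the value of $h$ at the point determines $l$. Hence $\|V_\nu\psi\|_2^2\leq N\sum_{l,Q}\|\one_{E^\nu_{l,Q}}G_{l,Q}\psi\|_2^2$. We now use Fact~\ref{fact}(c) and Lemma~\ref{lem:atom}, and then the Cauchy--Schwarz inequality, first in $Q$ and then in $l$. This gives
\begin{align*}
\|V_\nu\|_p^p&\leq c\sum_l2^{lp}\sum_Q|E^\nu_{l,Q}|^{\frac12}|Q|^{\frac12}\\
&\leq c\sum_l2^{lp}|O_{l+\nu}|^{\frac12}|O_l|^{\frac12}\leq c\,2^{-\frac{\nu p}2}\sum_l2^{lp}|O_l|.
\end{align*}
The same argument applies to $(V_\nu')^*$, with $u_{l,Q}$ and $g$ replaced by their complex conjugates. By \eqref{eq:levels}, we obtain $\|V_\nu\|_p+\|V_\nu'\|_p\leq c\,2^{-\nu/2}\|\nabla f\|_p$. Summation over $\nu$ yields \eqref{eq:goal}.
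\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} Birman M. Sh., Solomyak M. Z. {\it Spectral theory of selfadjoint operators in Hilbert space.} D. Reidel, Dordrecht, 1987.

\bibitem{CPSZ} Caspers M., Potapov D., Sukochev F., Zanin D. {\it Weak type commutator and Lipschitz estimates: resolution of the Nazarov--Peller conjecture.} Amer. J. Math. {\bf 141} (2019), 593--610.

\bibitem{CSZ} Caspers M., Sukochev F., Zanin D. {\it Weak type operator Lipschitz and commutator estimates for commuting tuples.} Ann. Inst. Fourier (Grenoble) {\bf 68} (2018), 1643--1669.

\bibitem{CP} Charles L., Polterovich L. {\it Sharp correspondence principle and quantum measurements.} St. Petersburg Math. J. {\bf 29} (2018), 177--207.

\bibitem{CST} Connes A., Sullivan D., Teleman N. {\it Quasiconformal mappings, operators on Hilbert space, and local formulae for characteristic classes.} Topology {\bf 33} (1994), 663--681.

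\bibitem{Da} Davies E. B. {\it Lipschitz continuity of functions of operators in the Schatten classes.} J. London Math. Soc. (2) {\bf 37} (1988), 148--157.

\bibitem{DS} Dimassi M., Sj\"ostrand J. {\it Spectral asymptotics in the semi-classical limit.} Cambridge University Press, Cambridge, 1999.

\bibitem{Fo} Folland G. B. {\it Harmonic analysis in phase space.} Princeton University Press, Princeton, NJ, 1989.

\bibitem{Fr} Frank R. L. {\it Cwikel and Kato--Seiler--Simon estimates for commutators.} Preprint (2026), arXiv:2611.24583.

\bibitem{FSZ1} Frank R. L., Sukochev F., Zanin D. {\it Asymptotics of singular values for quantum derivatives.} Trans. Amer. Math. Soc. {\bf 376} (2023), 2047--2088.

\bibitem{FSZ2} Frank R. L., Sukochev F., Zanin D. {\it Endpoint Schatten class properties of commutators.} Adv. Math. {\bf 450} (2024).

\bibitem{GT} Gilbarg D., Trudinger N. S. {\it Elliptic partial differential equations of second order.} Second edition. Springer, Berlin, 1983.

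\bibitem{GrT} Gr\"ochenig K., Toft J. {\it Isomorphism properties of Toeplitz operators and pseudo-differential operators between modulation spaces.} J. Anal. Math. {\bf 114} (2011), 255--283.

\bibitem{He} Hedberg L. I. {\it On certain convolution inequalities.} Proc. Amer. Math. Soc. {\bf 36} (1972), 505--510.

\bibitem{Hy} Hyt\"onen T. {\it Rough spectral asymptotics for commutators of general singular integrals.} Preprint (2026), arXiv:2609.30961.

\bibitem{JW} Janson S., Wolff T. H. {\it Schatten classes and commutators of singular integral operators.} Ark. Mat. {\bf 20} (1982), 301--310.

\bibitem{KPSS} Kissin E., Potapov D., Shulman V., Sukochev F. {\it Operator smoothness in Schatten norms for functions of several variables: Lipschitz conditions, differentiability and unbounded derivations.} Proc. Lond. Math. Soc. (3) {\bf 105} (2012), 661--702.

\bibitem{La1} Lafleche L. {\it On quantum Sobolev inequalities.} J. Funct. Anal. {\bf 286} (2024), no. 10.

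\bibitem{La2} Lafleche L. {\it Uncertainty relation for the Wigner--Yanase skew information and quantum Sobolev inequalities.} Preprint (2025), arXiv:2508.15554.

\bibitem{Le} Leoni G. {\it A first course in Sobolev spaces.} Second edition. American Mathematical Society, Providence, RI, 2017.

\bibitem{LMSZ} Lord S., McDonald E., Sukochev F., Zanin D. {\it Quantum differentiability of essentially bounded functions on Euclidean space.} J. Funct. Anal. {\bf 273} (2017), 2353--2387.

\bibitem{MXZ} McDonald E., Xiong X., Zhang X. {\it Weyl's laws and Connes' trace theorem for operator-valued pseudo-differential operators.} Preprint (2026), arXiv:2605.19239.

\bibitem{PWZ} Pang C., Wang M., Zhang H. {\it Endpoint Schatten class properties of commutators on quantum Euclidean spaces.} Preprint (2026), arXiv:2611.06405.

\bibitem{PS} Potapov D., Sukochev F. {\it Operator-Lipschitz functions in Schatten--von Neumann classes.} Acta Math. {\bf 207} (2011), 375--389.

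\bibitem{Si} Simon B. {\it Trace ideals and their applications.} Second edition. American Mathematical Society, Providence, RI, 2005.

\bibitem{St} Stein E. M. {\it Singular integrals and differentiability properties of functions.} Princeton University Press, Princeton, NJ, 1970.

\bibitem{We} Werner R. {\it Quantum harmonic analysis on phase space.} J. Math. Phys. {\bf 25} (1984), 1404--1411.

\bibitem{Zh} Zhang X. {\it Endpoint Schatten class properties of commutators on quantum tori.} Preprint (2026), arXiv:2610.16747.

\bibitem{Zw} Zworski M. {\it Semiclassical analysis.} American Mathematical Society, Providence, RI, 2012.

\end{thebibliography}

\end{document}
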